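# Higher linking numbers and the space of Brunnian link maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munson proved that a total higher Hopf invariant describes one layer of the Taylor tower for link maps in a stable range. We prove the corresponding theorem for the space of Brunnian link maps itself, under a hypothesis on the dimensions of the components. The range exceeds the one conjectured by Klein and Williams and is optimal in many cases. We also prove a convergence theorem for the Taylor tower of link maps, and show that the Klein–Williams conjecture is false without a dimension hypothesis.

## 1. Introduction

Fix $n\ge3$, $j\ge2$, and closed connected smooth manifolds $P_1,\dots,P_j$ of dimensions $p_1\ge\dots\ge p_j$. Put
$$P=\prod_i P_i,\qquad p=\sum_i p_i,\qquad \Sigma=\sum_i(n-2-p_i),\qquad \nu=(j-1)(n-2)+1.$$

For $J\subset[j]=\{1,\dots,j\}$, let $L(P_J)$ be the space of *link maps* of $P_J=\coprod_{i\in J}P_i$ to $\mathbb R^n$, that is, maps under which different $P_i$ have disjoint images. We use continuous maps; smooth maps give the same weak homotopy type. Let $\operatorname{Conf}_J$ be the space of injections $J\to\mathbb R^n$. Choose distinct points $b_i\in\mathbb R^n$. They give base points, the *trivial link* being $P_i\mapsto b_i$.

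The space $\mathcal B$ of *Brunnian link maps* is the total homotopy fibre of $J\mapsto L(P_J)$. Let $\mathcal C$ be the total homotopy fibre of $J\mapsto\operatorname{Conf}_J$. It is equivalent to the total fibre of the $(j-1)$-cube of wedges of copies of $S^{n-1}$ and collapse maps [Mu, §6]. There are maps
$$\lambda:\ \mathcal B\xrightarrow{\ \kappa\ }\operatorname{Map}(P,\mathcal C)\xrightarrow{\ H\ }\prod_{(j-2)!}\operatorname{Map}(P,QS^{\nu}).$$
Here $\kappa$ takes the product of the components, following Koschorke [Ko]. The map $H$ is composition with a map $h:\mathcal C\to\prod_{(j-2)!}QS^\nu$ that is onto on $\pi_\nu$. Our results hold for every such $h$.

When $h$ is the stabilization of Johnson's map [J], $H$ is Munson's total higher Hopf invariant $H_{j-1}$. Atiyah duality identifies its target with his bordism space. Klein and Williams [KW] call $\lambda$ the higher stable linking number map.

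### Previous results

* Munson's main theorem [Mu, Theorem 1.1] says that $H$ is $\Sigma$-connected. Klein and Williams [KW, §1.2] obtained the range $\Sigma+1$, in a more general setting.
* These results concern $\operatorname{Map}(P,\mathcal C)$, the multilinear layer of the Taylor tower for link maps. They describe $\mathcal B$ when $P_2,\dots,P_j$ are points, since $\kappa$ is then an equivalence (see §6). Munson asks under what conditions, if any, the tower converges.
* For $j=2$, Goodwillie and Munson [GM] proved that $\lambda$ is $(\Sigma+1-p)$-connected.
* For general $j$, Klein and Williams [KW, §1.5] proved that $\lambda$ is onto on $\pi_i$ for $i\le\Sigma+1-p_2$, if $P_2,\dots,P_j$ embed in codimension at least two. They **conjectured** that $\lambda$ is always $(\Sigma+1-p)$-connected.

I know of no earlier proof of that conjecture for $j\ge3$ in a range with several components of positive dimension, and of no earlier convergence theorem for the tower.

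### New results

**Theorem A.** *Suppose $p_1+p_j\le n-3$.*

1. *The map $\kappa$ is $(\Sigma+n-1-p_1-p_2)$-connected. The same holds for the map of total fibres based at any link map.*
2. *The map $\lambda$ is $\min(\Sigma+1,\ \Sigma+n-1-p_1-p_2)$-connected.*
3. *If also $p_1+p_2\le n-2$, then $\lambda$ is $(\Sigma+1)$-connected. If moreover $j\ge3$ and $P$ is orientable, it is not $(\Sigma+2)$-connected.*

In case (3), Munson's theorem holds for actual link maps, in a range exceeding the conjectured one by $p$. For example, for $j\ge3$ circles in $\mathbb R^n$ with $n\ge5$, the connectivity of $\lambda$ is exactly $j(n-3)+1$; the conjecture gives $j(n-4)+1$. The main hypothesis involves only the largest and smallest components. If one component is a point, it just says that all codimensions are at least three.

**Corollary.** *The Klein–Williams conjecture holds whenever $p_1+p_j\le n-3$, and whenever $p\le n-2$.*

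The target of $\lambda$ has no homotopy below degree $\nu-p$, and $\Sigma+1-p=(\nu-p)+(n-2-p)$. So the case $p\le n-2$ includes every case in which the target has a nonzero homotopy group in the conjectured range.

**Theorem B.** *Suppose $p_1+p_2\le n-3$. Consider link maps to $\mathbb R^n$ of finite complexes whose $i$-th part has dimension at most $p_i$. The cube obtained by attaching $r\ge2$ cells of dimensions $q_1,\dots,q_r$ is*
$$\Big(3-n+\sum_s(n-2-q_s)\Big)\text{-cartesian.}$$
*Consequently the Taylor tower converges: for $r\ge1$, the map $L(P_{[j]})\to T_rL(P_{[j]})$ is $\big(3-n+(r+1)(n-2-p_1)\big)$-connected.*

This is the same estimate that Goodwillie and Klein [GK] proved for embeddings. Their theorem is not used here.

**Theorem C.** *Let $n=4$, and let the components be $S^4,S^2,S^2$ and $m\ge1$ points. Then $\pi_0\mathcal B$ is infinite. For $m\ge5$ this contradicts the Klein–Williams conjecture.*

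The example satisfies the hypotheses of Klein and Williams's surjectivity theorem, but it has one component of codimension zero. I do not settle the conjecture in the remaining cases where all codimensions are at least two.

The main step is Proposition 4.1. Under the hypothesis of Theorem A, general position gives no control over the link maps of the large components. We study instead the homotopy fibre of forgetting the smallest component. Its homology is built from the homology of similar fibres, for forgetting arcs, shifted to strictly higher degrees. This permits an induction.

## 2. Cubes and general position

A *cube* on a finite set $I$ is a contravariant functor $\mathcal X$ on the subsets of $I$. It is *$k$-cartesian* if $\mathcal X(I)\to\operatorname{holim}_{S\ne I}\mathcal X(S)$ is $k$-connected. For chain complexes, this means that the total fibre has no homology below degree $k$. *Cartesian* means $k$-cartesian for all $k$. A cube that is constant in some direction is cartesian. A map of cubes is regarded as a cube of one more dimension.

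We use the following facts from [G, §1 and Theorem 2.5]. The first two also hold for chain complexes.

* **(C1)** Let $\mathcal X\to\mathcal Y\to\mathcal Z$ be maps of cubes; $\mathcal Z=*$ is allowed. If both maps are $k$-cartesian, so is the composite. If the composite is $k$-cartesian and the second map is $(k+1)$-cartesian, the first is $k$-cartesian.
* **(C2)** A cube $\mathcal X(S,T)$, with $S\subset I$ and $T\subset I'$, is $k$-cartesian if each $\mathcal X(S,-)$ is $(k+|I-S|)$-cartesian. This follows from (C1).
* **(C3)** A map $\mathcal X\to\mathcal Y$ is $k$-cartesian if the cube of homotopy fibres over each point of $\mathcal Y(I)$ is $k$-cartesian.
* **(Blakers–Massey)** For each nonempty $T\subset I$, suppose the face $S\mapsto\mathcal X((I-T)\cup S)$, $S\subset T$, is $k(T)$-cocartesian, with $k(T)$ monotone in $T$. Then $\mathcal X$ is $k$-cartesian, where $k$ is the minimum of $1-|I|+\sum_\alpha k(T_\alpha)$ over partitions $\{T_\alpha\}$ of $I$.

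A *complex* will mean a finite regular cell complex whose closed cells are PL balls, with a locally constant *colour* function to $[j]$. Cells are open unless stated otherwise. Let $L(K)$ be the space of maps $K\to\mathbb R^n$ under which different colours have disjoint images. Colour-preserving homotopy equivalences induce homotopy equivalences on $L$, by precomposition.

A *cell cube* $(K;E)$ consists of a complex $K$ and a set $E$ of further cells whose boundaries lie in $K$. Put $K_S=K\cup\bigcup_{e\in S}e$ for $S\subset E$. For a contravariant functor $F$, write $F(K;E)$ for the cube $S\mapsto F(K_S)$. Theorem B concerns the cubes $L(K;E)$.

For a subcomplex $K$ of a fixed complex $Z$, let $U(K)$ be the open subset of the Banach space $V=\operatorname{Map}(Z,\mathbb R^n)$ consisting of maps that restrict to link maps on $K$. Restriction $U(K)\to L(K)$ is a homotopy equivalence, because maps on $K$ extend by a continuous linear operator.

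**Lemma 2.1.** *Let $A_s,B_s$, for $1\le s\le t$, be unions of cells of $Z$, with $A_s$ disjoint from $A_1,\dots,A_{s-1},B_1,\dots,B_s$. Let $O\subset V$ be open. Suppose each*
$$D_s=\{f\in O: f(A_s)\cap f(B_s)\neq\emptyset\}$$
*is closed in $O$, and let $2\le c_s\le n-\dim A_s-\dim B_s$. Then:*

1. *The inclusion $O-\bigcap_sD_s\to O$ is $(\sum_s c_s-1)$-connected.*
2. *The cube $S\mapsto O-\bigcup_{s\in S}D_s$ is $(1+\sum_s(c_s-2))$-cartesian.*

*Proof.* Embed $Z$ piecewise linearly in some $\mathbb R^M$. Consider a family of maps in $O$ parametrized by a disc of dimension $k<\sum c_s$. Approximate it by a polynomial family. Then add a small polynomial $\psi:\mathbb R^M\to\mathbb R^n$ of degree at most $2t$.

For $x_s\in A_s$ and $y_s\in B_s$, the linear map $\psi\mapsto(\psi(x_s)-\psi(y_s))_s\in\mathbb R^{nt}$ is onto, by the disjointness hypothesis. The parameter and the points $x_s,y_s$ range over finitely many manifolds of dimension less than $nt$. By parametric transversality, a generic $\psi$ makes the family miss $\bigcap D_s$. If the boundary of the disc missed this closed set, it continues to do so during a small linear homotopy. This proves (1).

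Apply (1) to the indices in $T$ and the open set $O-\bigcup_{s\notin T}D_s$. The homotopy colimit of the intersections of a finite open cover is the union, so the $T$-face is $(\sum_Tc_s-1)$-cocartesian. Blakers–Massey gives (2). ∎

**Lemma 2.2.** *If $W$ is a finite coloured set with $m\ge2$ elements, then $L(\emptyset;W)$ is $(1+(m-1)(n-2))$-cartesian.*

*Proof.* Put $k=1+(m-1)(n-2)$. For a graph $G$ on $W$, let $M(G)\subset(\mathbb R^n)^W$ consist of the maps that separate the ends of every edge. Let $G|S$ be the set of edges with both ends in $S$. We prove that $S\mapsto M(G|S)$ is $k$-cartesian for every $G$.

Define a *cube of level $t$*, for $2\le t\le m$, as follows. Choose a graph $G$, an ordered subset $A=\{v_1,\dots,v_t\}$ of $W$, and for $2\le i\le t$ a set $\Gamma_i$ of edges from $v_i$ to earlier vertices. The cube is
$$(S,T)\longmapsto M\Big(G|(A\cup S)\ \cup\ \bigcup_{i\in T}\Gamma_i\Big),\qquad S\subset W-A,\quad T\subset\{2,\dots,t\}.$$
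We show that these cubes are $k$-cartesian by downward induction on $t$. For $t=m$, use Lemma 2.1 with $c_s=n$.

For $t<m$, induct on the number of edges of $G$. If no edge joins $A$ to $W-A$, the cube is the product of a cube independent of $S$ and a cube independent of $T$. So it is cartesian.

Otherwise choose $v\notin A$ adjacent to $A$, and let $\Gamma_{t+1}$ be the set of its edges to $A$. The map from the cube for $G$ to the cube for $G-\Gamma_{t+1}$ is the identity where $v\notin S$. Its restriction to $v\in S$ is a cube of level $t+1$. Now (C2) and (C1) complete the induction.

Finally, delete the edges of $G$ one at a time from the cube $S\mapsto M(G|S)$, ending with a constant cube. Deleting $v_1v_2$ gives a map that is the identity unless $v_1,v_2\in S$, and there it is a cube of level $2$. Apply (C2) and (C1) again. ∎

## 3. Reduction to finite sets

The induction in this section is modelled on [GW, Proposition 3.1].

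A cell $e$ of positive dimension can be *split* as $e=e_-\cup e_0\cup e_+$. To do this, identify $\bar e$ with a ball so that one facet becomes a hemisphere, and cut along the equatorial disc $e_0$. No other cell changes. A *subdivision* of $Z$ will mean the result of finitely many splittings.

Let $d:Z\to\mathbb Z$ be constant on cells, with $d(e)\ge\dim e$. For a set $E$ of cells of a subdivision, put
$$\delta(E)=\sum_{e\in E}\big(d(e)-\dim e\big).$$
Let $F$ be a contravariant functor on the subcomplexes of subdivisions of $Z$, regarded as subspaces. Its values may be spaces, chain complexes, or cubes of either of a fixed dimension.

**Lemma 3.1.** *Assume the following, for cell cubes in subdivisions of $Z$.*

* *(a) If $(K;\{e\})$ is a cell cube and $e$ is split, the maps $F(K\cup e_0\cup e_\pm)\to F(K)$ are equivalences.*
* *(b) There is a constant $C$ such that $F(K;E)$ is $(|E|+\delta(E)-C)$-cartesian whenever $E$ is nonempty and all its cells have the same colour.*

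*Fix a cell cube $(K^0;E^0)$ in $Z$ and an integer $k$, and assume also:*

* *(c) $F(\emptyset;W)$ is $(k+\sum_{w\in W}d(w))$-cartesian for every set $W$ of vertices of a subdivision that meets every cell of $E^0$.*

*Then $F(K^0;E^0)$ is $k$-cartesian.*

*Proof.* Consider only cell cubes $(K;E)$ such that each cell of $E^0$ contains a cell of $E$. Call one *good* if $F(K;E)$ is $(k+\delta(E))$-cartesian. We show that all are good.

Call $(K;E)$ *discrete in colour $i$* if $K$ has no points of that colour and the cells of $E$ of that colour are vertices. Cubes discrete in all colours are good by (c). Assume that cubes discrete in colours $1,\dots,i$ are good. We deduce the same for cubes discrete in colours $1,\dots,i-1$.

Fix the parts of $K$ and $E$ in all colours other than $i$. Let $E_i$ be the part of $E$ of colour $i$. By (b) and (C2), $F(K;E)$ is $(|E_i|+\delta(E_i)-C-|E-E_i|)$-cartesian. So it is good once $|E_i|$ exceeds a fixed bound. Use downward induction on $|E_i|$, and for fixed $|E_i|$ use induction on $\sum_{e\in E_i}\dim e$.

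If this sum is zero, induct on the number of cells of colour $i$ in $K$. If there are none, the cube is discrete in colour $i$, hence good. Otherwise write $K=K'\cup e$, with $e$ a maximal cell of colour $i$. The map $F(K;E)\to F(K';E)$ is the cube $F(K';E\cup\{e\})$. Both it and its target are good by induction, and (C1) applies.

Now suppose $e\in E_i$ has positive dimension, and split it. Put $G(K')=F(K';E-\{e\})$ and $k'=k+\delta(E)$. Consider the square
$$\begin{array}{ccc}
G(K\cup e)&\longrightarrow&G(K\cup e_0\cup e_-)\\
\downarrow&&\downarrow\\
G(K\cup e_0\cup e_+)&\longrightarrow&G(K\cup e_0).
\end{array}$$
It comes from a cell cube with one more cell, so it is $k'$-cartesian. The map $G(K\cup e_0)\to G(K)$ is $(k'+1)$-cartesian by the induction on dimensions. Its composite with the bottom arrow is an equivalence by (a).

By (C1) the bottom arrow is $k'$-cartesian, and hence so is the top arrow. By (a) the top arrow is equivalent to $F(K;E)$. ∎

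## 4. Forgetting a small part of a link

Write $C_*$ for singular chains.

**Proposition 4.1.** *Let $n\ge4$, $0\le a\le q\le n-3$ and $a+q\le n-2$. Let $X\subset Y$ be complexes, and let $I$ be a nonempty set of further cells attached to $X$. Suppose all cells of $Y_I$ have dimension at most $q$, and those of $Y-X$ have dimension at most $a$. For $g\in L(X_I)$ put*
$$\Phi_S=\operatorname{hofib}_g\big(L(Y_S)\to L(X_S)\big),\qquad S\subset I.$$
*Then $S\mapsto C_*\Phi_S$ is $N$-cartesian, where*
$$N=(n-2-a-q)+\sum_{e\in I}(q+1-\dim e).$$

For $(a,q)=(1,n-3)$ this reads $N=\sum_{e\in I}(n-2-\dim e)$.

*Proof.* Fix $n$ and induct on $|I|$. For the given value of $|I|$, let $l\ge0$ be least such that all cubes in the statement are $(N-l)$-cartesian. It exists because $N$ is bounded and every such cube is $(-|I|)$-cartesian. We will show that every such cube is $\min(N,N+1-l)$-cartesian. This forces $l=0$.

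**Step 1: separating the two roles of a cell.** Work in $V=\operatorname{Map}(Y_I,\mathbb R^n)$, and extend $g$ to an element of $V$. Let $\Pi$ be the affine Banach space of paths in $V$ starting at $g$, and let $\pi:\Pi\to V$ be the endpoint map. Let $\Pi_S\subset\Pi$ be the open set of paths in $U(X_S)$. Then $\pi:\Pi_S\to U(X_S)$ is a fibration. Put
$$\Psi(K,S)=C_*\big(\Pi_S\cap\pi^{-1}U(K)\big).$$

Our cube is equivalent to $S\mapsto\Psi(Y_S,S)$. Each of its directions factors as the removal of a cell from the first argument, followed by its removal from the second. By (C1), it suffices to estimate, for each $T\subset I$, the cube $F(Y;T)$, where $F$ is the cube-valued functor
$$F(K)=\big(S\mapsto\Psi(K,T\cup S)\big),\qquad S\subset I-T.$$
We apply Lemma 3.1 with $Z=Y_T$, letting $d(z)$ be the dimension of the cell of $Y_T$ containing $z$. We take $k=N$ if $T\ne\emptyset$, and $k=N+1-l$ if $T=\emptyset$.

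**Step 2: hypothesis (a).** Let $K'=K\cup e_0\cup e_\pm$. Deformation retract $\bar e_\pm$ onto $\bar e_\pm\cap\partial e$. Keep all cells of dimension at most $\dim e$, other than $e$, fixed. Extend this homotopy over $\bar e$, and then over the higher cells, keeping each closed cell within itself.

The resulting homotopy $\theta_t$ of $Y_I$ preserves $K$, $K'$ and $X_{T\cup S}$, and $\theta_1(K')\subset K$. Precomposition with it shows that
$$U(K')\cap U(X_{T\cup S})\longrightarrow U(K)\cap U(X_{T\cup S})$$
is a homotopy equivalence. Pulling back along the fibration $\pi$ gives (a).

**Step 3: hypothesis (b).** Let the cells of $E$ have one colour. Put $O=U(K)\cap U(X_{T\cup S})$ and $D_e=O-U(K\cup e)$. For $E'\subset E$ we have $O\cap U(K_{E'})=O-\bigcup_{e\in E'}D_e$.

A map $f\in O$ lies in $D_e$ exactly when $f(e)$ meets $f(B_e)$, where $B_e$ is the union of the cells of $K$ of other colours. If $e\subset X_T$, we omit from $B_e$ the cells in $X_T$, since $f$ is already a link map there. In either case
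$$n-\dim e-\dim B_e\ \ge\ n-a-q+\delta(\{e\})\ \ge\ 2+\delta(\{e\}).$$

By Lemma 2.1, the pair $(O,O-\bigcap D_e)$ is $(2|E|+\delta(E)-1)$-connected. So is its preimage in $\Pi_{T\cup S}$. By Mayer–Vietoris, the relative chain complex of this preimage is the total cofibre of $E'\mapsto\Psi(K_{E'},T\cup S)$. That cube is therefore $(|E|+\delta(E))$-cartesian. By (C2), hypothesis (b) holds with $C=|I|$.

**Step 4: reducing (c) to forests.** Let $W$ be as in (c). If $W=\emptyset$, then $T=\emptyset$, and the cube is cartesian because all $\Pi_S$ are contractible. Assume $W\neq\emptyset$.

Let $G$ be the graph on $W$ that joins two points when they have different colours and are not both in $X_T$. For an edge $\epsilon=uv$, let $\Delta_\epsilon\subset\Pi$ consist of the paths whose endpoint $f$ satisfies $f(u)=f(v)$. For a set of edges $R\subset G$ forming a forest, put $\Delta_R=\bigcap_{\epsilon\in R}\Delta_\epsilon$. This is an affine subspace of codimension $n|R|$.

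For $G'\subset G$, define a cube in $W'\subset W$ and $S\subset I-T$ by
$$\mathcal A(R,G')(W',S)=C_*\Big((\Pi_{T\cup S}\cap\Delta_R)-\bigcup_{\epsilon\in G'|W'}\Delta_\epsilon\Big)$$
if $W'$ contains all ends of edges of $R$, and by $0$ otherwise. Then $F(\emptyset;W)=\mathcal A(\emptyset,G)$.

Let $\epsilon\in G'$. If its ends are joined by a path in $R$, then $\mathcal A(R,G')=0$. Otherwise the Thom isomorphism gives a fibre sequence of cubes
$$\mathcal A(R\cup\epsilon,G'-\epsilon)[n-1]\longrightarrow\mathcal A(R,G')\longrightarrow\mathcal A(R,G'-\epsilon),\tag{1}$$
where $[n-1]$ raises degrees by $n-1$.

Here is the required naturality of the Thom isomorphism. Write $\Delta_R=\Delta'\times\mathbb R^n$ with $\Delta'=\Delta_{R\cup\epsilon}$. For open $O\subset\Delta_R$, put
$$\tau O=\{(x,v):(x,v')\in O\text{ whenever }|v'|\le|v|\}.$$
This is an open neighbourhood of $O\cap\Delta'$ in both $O$ and $(O\cap\Delta')\times\mathbb R^n$. Two excisions identify $C_*(O,O-\Delta')$ with $C_*(O\cap\Delta')[n]$, naturally for inclusions of open sets.

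Using (1) repeatedly, it suffices to prove the bound in (c) for each cube $\mathcal A(R,\emptyset)[(n-1)|R|]$. If some point of $W$ is not an end of an edge of $R$, this cube is constant in that direction. Otherwise its total fibre is that of
$$S\longmapsto C_*(\Pi_{T\cup S}\cap\Delta_R),\qquad S\subset I-T,\tag{2}$$
shifted up by $(n-1)|R|$.

**Step 5: the induction.** The space in (2) is the homotopy fibre of the inclusion into $U(X_{T\cup S})$ of the maps that are constant on the vertex set of each tree of $R$. It is empty if some tree has two vertices of different colours in $X_T$.

Otherwise, for each tree, join its vertices in $X_T$ by a chain of new arcs. Let $Y'$ be the union of $X_T$ and these arcs. Collapsing each chain is a colour-preserving homotopy equivalence. Hence the space in (2) is equivalent, naturally in $S$, to
$$\operatorname{hofib}_g\big(L(Y'_S)\to L(X_{T\cup S})\big).$$

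This is the situation of the proposition with $(a,q)=(1,n-3)$. Put $N'=\sum_{e\in I-T}(n-2-\dim e)$.

* If $T\ne\emptyset$, cube (2) is $N'$-cartesian by induction on $|I|$. For $T=I$ this only says that chains have no negative homology.
* If $T=\emptyset$, cube (2) is $(N'-l)$-cartesian by the definition of $l$.

It remains to count degrees. Every tree of $R$ has an edge, so it has at least two vertices, one of which lies in $Y-X$. Choose such a vertex as its root. Roots have $d\le a$. Therefore
$$(n-1)|R|-\sum_{w\in W}d(w)\ \ge\sum_{w\text{ not a root}}\big(n-1-a-d(w)\big).\tag{3}$$
Each summand is at least $n-1-a-q\ge1$. Also $N'\ge\sum_{e\in I-T}(q+1-\dim e)$, since $q\le n-3$.

If $T\neq\emptyset$, each $e\in T$ contains a non-root. So (3) is at least
$$\sum_{e\in T}(n-1-a-\dim e)\ \ge\ (n-2-a-q)+\sum_{e\in T}(q+1-\dim e).$$
Adding $N'$ gives at least $N$. If $T=\emptyset$, then (3) is at least $n-1-a-q$, and adding $N'-l$ gives at least $N+1-l$. This proves (c) in both cases. ∎

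**Corollary 4.2.** *Let $n\ge4$ and $p_1+p_j\le n-3$. Let $A$ be a complex of colour $j$ and dimension at most $p_j$. Let $(X;I)$ be a cell cube in the other colours, with $I\neq\emptyset$ and $\dim X_I\le p_1$. Then the map of cubes $L(X_S\sqcup A)\to L(X_S)$ is $\big(1+\sum_{e\in I}(p_1+1-\dim e)\big)$-cartesian.*

*Proof.* By (C3), consider a cube of homotopy fibres $\Phi_S$. These spaces are simply connected, by Lemma 2.1 with $t=1$ and $c_1=3$.

Apply Proposition 4.1 to the $T$-face, with $a=p_j$ and $q=p_1$. Its total cofibre has no homology in degrees at most
$$k(T)=|T|+\sum_{e\in T}(p_1+1-\dim e).$$
The homotopy colimit of this face without its last vertex is simply connected, since the spaces are simply connected and the indexing poset is contractible. By the relative Hurewicz theorem, the face is $k(T)$-cocartesian. Blakers–Massey gives the result. ∎

## 5. Proof of Theorem B

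Apply Lemma 3.1 to $F=L$. Let $Z$ be the largest complex in the given cube, and let $d(z)$ be the dimension of the cell containing $z$.

Hypothesis (a) is homotopy invariance. Hypothesis (b) follows from Lemma 2.1 with $c_e=3+\delta(\{e\})$, because $p_1+p_2\le n-3$. For (c), use Lemma 2.2 and
$$1+(|W|-1)(n-2)-\sum_{w\in W}d(w)=3-n+\sum_{w\in W}(n-2-d(w))\ \ge\ 3-n+\sum_s(n-2-q_s).$$
This proves the estimate for cubes.

For manifold calculus, extend $L$ to open subsets of $P_{[j]}$ by taking the homotopy limit over compact subsets. On the interior of a compact codimension-zero submanifold, this agrees with $L$ of that submanifold. Attaching a handle is homotopy equivalent to attaching its core. So the estimate just proved, together with (C1), says that $L$ is $(n-2)$-analytic with excess $3-n$ in the sense of [GW, Definition 2.1].

For a $\rho$-analytic functor with excess $c$, on a manifold with handles of index at most $q<\rho$, the map to $T_r$ is $(c+(r+1)(\rho-q))$-connected for $r\ge1$. This is [GW, Theorem 2.3], whose proof does not require the components to have equal dimension. Take $q=p_1$. ∎

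## 6. Proof of Theorem A and its corollary

### Part (1)

Triangulate $Z=P_{[j]}$, and put $d=p_i$ on $P_i$. For a subcomplex $K=K_1\sqcup\dots\sqcup K_j$, let $F(K)$ be the $(j+1)$-cube
$$J\longmapsto\Big[L\big(\textstyle\coprod_{i\in J}K_i\big)\longrightarrow\operatorname{Map}(K_1\times\dots\times K_j,\operatorname{Conf}_J)\Big].$$
We refer to its two halves as the source and the target. We show that $F(Z)$ is $k$-cartesian for $k=\Sigma+n-1-p_1-p_2$. This makes the map of total fibres $k$-connected at every base point.

Apply Lemma 3.1 to $(Z;\emptyset)$. Hypothesis (a) is homotopy invariance.

*Hypothesis (b).* If $n=3$, then $Z$ is finite and any large $C$ works. Let $n\ge4$. A large $C$ also covers $|E|=1$, so let $|E|\ge2$.

The target half of $F(K;E)$ is cartesian, because a mapping space takes homotopy pushouts in one factor $K_i$ to homotopy pullbacks. For the source half there are two cases.

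* Suppose $E$ has colour $j$. For fixed $J$, the $E$-cube is either constant or $(1+|E|+\delta(E))$-cartesian by Lemma 2.1.
* Suppose $E$ has another colour. For fixed $J\subset[j-1]$, the map of $E$-cubes that forgets colour $j$ is either cartesian or $(1+|E|+\delta(E))$-cartesian by Corollary 4.2.

Now (C2) and (C1) give (b).

*Hypothesis (c).* Let $W$ have $m_i$ points of colour $i$. Observe that $F(K)$ is cartesian if some $K_i$ is empty, since both halves are then constant in direction $i$. It is also cartesian if every $K_i$ is a point, since the two halves then agree. Thus $F(\emptyset;W)$ is cartesian if some $m_i=0$, or if all $m_i=1$.

In the remaining cases every $m_i\ge1$ and some $m_i\ge2$. The target half is then cartesian, as above. In the source half, the $W$-cube for each $J\ne[j]$ is constant in some direction. By (C2) and (C1), it suffices to estimate $L(\emptyset;W)$.

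Suppose exactly one $m_i$ exceeds $1$. Forgetting colour $i$ gives fibre bundles over ordinary configuration spaces, whose fibres are powers of the complement of the configuration. So every square face in two directions of colour $i$ is cartesian. Hence the whole cube is cartesian.

Suppose at least two $m_i$ exceed $1$. Then Lemma 2.2 suffices, because
$$1+(|W|-1)(n-2)-\sum_i m_ip_i=3-n+\sum_i m_i(n-2-p_i),$$
and this is at least $3-n+\Sigma+(n-2-p_1)+(n-2-p_2)=k$. This proves part (1).

### Parts (2) and (3)

We first recall why $H$ is $(\Sigma+1)$-connected for every choice of $h$. Hilton's decomposition of the homotopy groups of a wedge of spheres [H] is natural for collapsing summands. It gives
$$\pi_i\mathcal C\cong\bigoplus_w\pi_iS^{|w|(n-2)+1},$$
where $w$ runs over the basic products that involve all $j-1$ letters. There are $(j-2)!$ such products of length $j-1$.

They define a map $\iota:\bigvee_{(j-2)!}S^\nu\to\mathcal C$. It is an isomorphism on $\pi_i$ for $i<\nu+n-2$, since $\nu+n-2\le2\nu-1$. The composite $h\iota$ is given by an invertible integer matrix, so it is $(2\nu-1)$-connected by Freudenthal's theorem. Hence $h$ is $(\nu+n-2)$-connected.

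Since $\nu+n-2=\Sigma+1+p$, the map $H$ is $(\Sigma+1)$-connected. With part (1), this proves part (2) and the first assertion of part (3).

Let $j\ge3$. There is a basic product of length $j$ involving all the letters. It has infinite order in $\pi_{\nu+n-2}\mathcal C$. The stable stem in degree $n-2$ is finite, so $h$ kills a nonzero multiple $\alpha$ of this product.

For orientable $P$, collapse onto the top cell to form
$$S^{\Sigma+1}\wedge P_+\longrightarrow S^{\Sigma+1+p}\xrightarrow{\ \alpha\ }\mathcal C.$$
The rational Hurewicz map of a connected loop space is injective. So the adjoint $S^\Sigma\wedge P_+\to\Omega\mathcal C$ is nonzero on rational homology. We obtain a nonzero element of $\pi_{\Sigma+1}\operatorname{Map}(P,\mathcal C)$ that is killed by $H$. When $p_1+p_2\le n-2$, it lifts to $\mathcal B$ by part (1). Thus $\lambda$ is not injective on $\pi_{\Sigma+1}$. ∎

### The corollary

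The bound in part (2) is at least $\Sigma+1-p$, which proves the first case.

Suppose $p\le n-2$. For $j=2$ use [GM]. For $j\ge3$ and $p_2>0$ we have $p_1+p_j\le p-p_2\le n-3$, so the first case applies.

If $p_2=0$, then $P_2,\dots,P_j$ are points. For $J\subset\{2,\dots,j\}$, the map $L(P_{\{1\}\cup J})\to\operatorname{Conf}_J$ is the pullback of the fibration
$$\operatorname{Map}(P_1,\operatorname{Conf}_{\{1\}\cup J})\to\operatorname{Map}(P_1,\operatorname{Conf}_J).$$
So $\kappa$ is an equivalence, and $\lambda$ is $(\Sigma+1)$-connected. ∎

## 7. Proof of Theorem C

**Lemma 7.1.** *If every proper sublink of $f\in L(P_{[j]})$ is link homotopic to the trivial link, then the class of $f$ lies in the image of $\pi_0\mathcal B$.*

*Proof.* For $J\subset\{t+1,\dots,j\}$, let $\mathcal B_t(J)$ be the total fibre of $S\mapsto L(P_{S\cup J})$, $S\subset[t]$. There are fibre sequences
$$\mathcal B_t(J)\to\mathcal B_{t-1}(J\cup\{t\})\to\mathcal B_{t-1}(J).$$
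Choose an embedding $\varphi:\mathbb R^n\to\mathbb R^n$ that misses $b_t$ and is isotopic to the identity through embeddings fixing the other $b_i$. Composing with $\varphi$ and adding the constant component $b_t$ gives a homotopy section of the second map. So the first map has trivial kernel on $\pi_0$. Hence $\pi_0\mathcal B_t(J)\to\pi_0L(P_{[t]\cup J})$ has trivial kernel.

Suppose $f$ has been lifted to $\mathcal B_{t-1}(\{t,\dots,j\})$. Its image in $\pi_0\mathcal B_{t-1}(\{t+1,\dots,j\})$ maps to the class of a proper sublink, so it is trivial. Therefore $f$ lifts to $\mathcal B_t(\{t+1,\dots,j\})$. Continue until $t=j$. ∎

Write a link map as $(G,A,B,x_1,\dots,x_m)$, where $G:S^4\to\mathbb R^4$ and $A,B:S^2\to\mathbb R^4$.

**An invariant.** We enrich Kirk's invariant [Ki] using Steenrod's functional cup product. Let $M$ be the complement of the images of $G$, $B$ and the $x_i$. For a loop $\gamma$ in $M$, let $O=\mathbb R^4-(\gamma\cup x_i)$. Linking with $\gamma$ and with $x_i$ defines classes $\omega\in H^2(O)$ and $\eta\in H^3(O)$. They extend uniquely over $O\cup_GD^5$. Define
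$$\mu_i(\gamma)=\omega\smile\eta\in H^5(O\cup_GD^5)=\mathbb Z.$$

By naturality, $O$ may be replaced by any smaller open neighbourhood of the image of $G$. It follows that $\mu_i$ is a homomorphism on $H_1(M)$, and that $\mu_i(\gamma)$ is unchanged by small perturbations of $G$ and $x_i$. Like the Hopf invariant, it is additive in $[G]\in\pi_4O$. On a Whitehead product $[\alpha,\beta]$, with $\alpha\in\pi_2O$ and $\beta\in\pi_3O$, its value is $\pm\omega(\alpha)\eta(\beta)$, by the cup product in $S^2\times S^3$.

Let $\Gamma$ be the multiplicative free abelian group on $z_0,\dots,z_m$. The homomorphism
$$\gamma\longmapsto z_0^{\operatorname{lk}(\gamma,B)}\prod_{i\ge1}z_i^{\mu_i(\gamma)}$$
defines a $\Gamma$-covering of $M$. Lift $A$ to a map $\tilde A$, and put
$$\sigma=\sum_{z\in\Gamma}(\tilde A\cdot z\tilde A)\,z\ \in\ \mathbb Z[\Gamma].$$
This does not depend on the lift. It can be computed in a compact manifold neighbourhood of the image of $A$, where the covering is unchanged by small perturbations of the other components. Thus $\sigma$ is a link homotopy invariant.

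**The construction.** Take disjoint balls $D_0,\dots,D_m$ in $\mathbb R^4$. In $D_0$ place the Fenn–Rolfsen link map $(A_0,B)$ of two immersed 2-spheres [FR]. Its Kirk invariant, the equivariant self-intersection of $A_0$ in the infinite cyclic covering of the complement of $B$, is $\pm(2-z_0-z_0^{-1})$; see [ST, §1.1].

In $D_i$, for $i\ge1$, place a round circle $c_i$ and a point $x_i$ off it. Let $\alpha_i$ be a small meridian 2-sphere of $c_i$. Let $\beta_i$ be a small 3-sphere around $x_i$, joined to $\alpha_i$ by an arc in $D_i$. Set
$$G=\sum_{i=1}^m[\alpha_i,\beta_i],$$
using arcs from a common base point outside the balls, the $i$-th arc meeting no ball except $D_i$.

Join a base point on $A_0$ to each $c_i$ by an arc in $M$. This gives elements $g_i\in\pi_1M$. Let $A$ represent
$$(g_1-1)\cdots(g_m-1)\,[A_0]\in\pi_2M,$$
with image in the union of $A_0$, the $c_i$ and these arcs.

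The element $g_i$ maps to $z_i^{\pm1}$, and the $\mu_i$ vanish on loops in $D_0$. Sesquilinearity of the intersection form gives
$$\sigma=\pm\prod_{i=0}^m(2-z_i-z_i^{-1})\neq0.$$
Replacing $[A]$ by $s[A]$ multiplies $\sigma$ by $s^2$. So we obtain infinitely many link homotopy classes.

**All proper sublinks are trivial.** Suppose first that $A$ is absent or is constant at its base point. Each $\alpha_i$ is null-homotopic in $D_i-x_i$, so $G$ can be contracted. Then $B$ can be contracted, since the complement of finitely many points in $\mathbb R^4$ is 2-connected. It therefore suffices to contract $A$ after deleting any other component.

* If $B$ is deleted, then $A_0$ is null-homotopic in $D_0$.
* If $G$ is deleted, then every $g_i$ becomes trivial.
* If $x_i$ is deleted, then $\beta_i$ bounds a small ball missing the remaining components other than $G$. So $[\alpha_i,\beta_i]$ can be contracted, and $G$ can be pulled out of $D_i$. After that, $g_i$ is trivial.

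In each case $[A]$ becomes zero. By Lemma 7.1, $\pi_0\mathcal B$ is infinite.

Finally, here $p=8$, $\nu=2m+5$ and $\Sigma+1-p=2m-9$. For $m\ge5$ the conjecture says that $\lambda$ is at least 1-connected, hence bijective on components. But its target is connected, because $\nu>p$. ∎
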